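\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exmp}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[DML for regular plane maps in positive characteristic]{Dynamical Mordell--Lang for regular endomorphisms of the plane in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the dynamical Mordell--Lang conjecture of Gao and Yang for regular endomorphisms of $\A^2$ whose restriction to the line at infinity is defined over a finite field: if the degree is not a power of the characteristic $p$, then every return set is a finite union of arithmetic progressions. For an arbitrary regular endomorphism of such a degree, we obtain the same conclusion up to finitely many sets whose elements grow at least like a tower of exponentials.
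\end{abstract}
\maketitle

\section{Introduction} \label{Sec1}

We fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$, and write $\N_0 := \{0,1,2,\ldots\}$. A single element of $\N_0$ counts as an arithmetic progression, and $1$ counts as a power of $p$. For an endomorphism $f$ of a variety $X$, a point $\alpha$ of $X$ and a closed subset $V \subseteq X$, the \textit{return set} is
$$
R(f, \alpha, V) := \{ n \in \N_0 : f^n(\alpha) \in V \}.
$$

In characteristic $0$, the dynamical Mordell--Lang conjecture \cite[Conjecture 1.7]{GT09} asserts that return sets are finite unions of arithmetic progressions. It was proved for \'etale maps by Bell, Ghioca and Tucker \cite{BGT10}, and for endomorphisms of $\A^2$ by Xie \cite{Xie17, Xie23}. Over $k$, a return set is a union of finitely many arithmetic progressions and a set of Banach density zero \cite{BGT15}, but the analogue of Xie's theorem is false. The next example is of a well-known additive type; see \cite[Section 3]{GY} for a collection of counterexamples.

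\begin{exmp} \label{exmp1a}
Let $t \in k$ be transcendental over $\F_p$. Take $f(x,y) = (x^p+x, y^p)$, $\alpha = (t,t)$ and $V = \{x-y=t\}$. Since $f^n(\alpha) = \big( \sum_{i=0}^{n} \binom{n}{i} t^{p^i}, t^{p^n} \big)$, we have $R(f,\alpha,V) = \{ p^j : j \in \N_0 \}$.
\end{exmp}

Gao and Yang proposed a condition that should exclude all such examples. The \textit{cohomological Lyapunov multipliers} of a dominant endomorphism $f$ of $X$ are the ratios $\lambda_i(f)/\lambda_{i-1}(f)$, $1 \le i \le \dim X$, of its dynamical degrees.

\begin{conj} \label{conj1b}
(Gao--Yang; \cite[Conjecture 1.2]{GY}) Let $f$ be a dominant endomorphism of an irreducible variety $X$ over $k$. Suppose that at most one cohomological Lyapunov multiplier of $f$ is a rational power of $p$. If $\alpha \in X(k)$ has a Zariski dense orbit and $V \subsetneq X$ is closed, then $R(f,\alpha,V)$ is finite.
\end{conj}

\begin{thm} \label{thm1c}
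Conjecture \ref{conj1b} holds under either of the following assumptions:
\begin{enumerate}
\item (Gao--Yang \cite[Theorem 1.4]{GY}) $X$ is a semiabelian variety,
\item (Xie--Yang \cite[Theorem 1.1]{XY}) $X$ is projective, $V$ is a curve, and no cohomological Lyapunov multiplier of an iterate of $f$ is an integer.
\end{enumerate}
\end{thm}

A polynomial map $f$ of $\A^2$ of degree $d$ is \textit{regular} if its homogeneous part $F=(F_1,F_2)$ of degree $d$ vanishes only at the origin. It then extends to a finite endomorphism of $\PP^2$ with $f^*H = dH$, where $H$ is the line at infinity. We write $f_\infty := f|_H$.

Both multipliers of a regular endomorphism equal $d$, so Conjecture \ref{conj1b} applies exactly when $d$ is not a power of $p$. Theorem \ref{thm1c} does not cover these maps. In characteristic $0$ they are treated in \cite{Xie17} and, in higher dimension, by Yang and Zheng \cite{YZa, YZb, YZc}. As noted in \cite[Section 5]{YZa}, an obstacle in characteristic $p$ is that the theorems of Siegel and Roth are no longer available.

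We call $T \subseteq \N_0$ a \textit{tower set} if there is $c>1$ such that $n' \ge c^n$ for all sufficiently large $n<n'$ in $T$. The counting function of a tower set grows more slowly than every iterated logarithm. Gaps of this kind were obtained in characteristic $0$ by $p$-adic methods in \cite{BGKT10}. Our main result is the following.

\begin{thm} \label{mainthm}
Let $f$ be a regular endomorphism of $\A^2$ over $k$ whose degree is not a power of $p$. Let $\alpha \in \A^2(k)$ and let $V \subseteq \A^2$ be closed. Then $R(f,\alpha,V)$ is a union of finitely many arithmetic progressions and finitely many tower sets. It is a finite union of arithmetic progressions in each of the following cases:
\begin{enumerate}
\item $f_\infty$ is conjugate to a map defined over $\overline{\F_p}$,
\item a coordinate of $\alpha$ is transcendental over the field generated by the coefficients of $f$.
\end{enumerate}
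\end{thm}

A dense orbit cannot return to a proper closed subset along an infinite arithmetic progression, so we get the following.

\begin{cor} \label{cor1d}
Conjecture \ref{conj1b} holds for every regular endomorphism $f$ of $\A^2$ such that $f_\infty$ is defined over $\overline{\F_p}$. In particular, it holds for $(x^d+g_1, y^d+g_2)$ with arbitrary $g_1, g_2 \in k[x,y]$ of degree less than $d$.
\end{cor}

We allow $p$ to divide $d$ and $f$ to be inseparable, and we put no condition on the ramification of $f_\infty$. Example \ref{exmp1a} shows that the condition on $d$ cannot be dropped from either assertion of Theorem \ref{mainthm}. Outside cases (1) and (2) we fall short of Conjecture \ref{conj1b}, since we do not prove that the tower sets are finite. The proof does show that they are finite whenever the escape rate $G$ of Section \ref{Sec2} is algebraic.

We study chains of preimages of a curve and apply Northcott's theorem at infinity. This strategy is due to Xie \cite[Section 8]{Xie17} and is also used in \cite{YZa, YZb}. In place of Siegel's theorem, we show that the integral points of a curve with at least three branches at infinity have sizes close to fixed multiples of powers of $p$. This leads to a comparison of $d^n$ with powers of $p$, as in the semiabelian setting \cite{Ghi19, CGSZ21, GY}. Chains with at most two branches are handled through the action of $f$ on the valuative tree, introduced by Favre and Jonsson \cite{FJ04, FJ07}.

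\subsection{Organization}
Section \ref{Sec2} deals with curves having at least three branches at infinity, and reduces Theorem \ref{mainthm} to a statement about chains of curves with at most two (Theorem \ref{mainthm_red}). That statement is proved in Section \ref{Sec3}.

\bigskip
\section{Reduction of the main theorem} \label{Sec2}

Let $f$ and $\alpha$ be as in Theorem \ref{mainthm}. Let $d$ be the degree of $f$ and put $\alpha_n := f^n(\alpha)$. The theorem is clear for a finite orbit, so we assume that the $\alpha_n$ are distinct. In case (1), we conjugate $f$ by a linear map so that $F$ is a scalar multiple of a map over $\overline{\F_p}$, and then by a homothety so that $F$ itself is defined over $\overline{\F_p}$.

Let $K$ be the field generated by the coefficients of $f$ and the coordinates of $\alpha$. It is enough to treat the case where $V$ is an irreducible curve containing infinitely many $\alpha_n$. Such a curve is defined over $K$, so we may assume that $k = \overline{K}$.

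A \textit{place} of $K$ is a nontrivial valuation $v : K^* \to \Z$ which is trivial on a subfield $K_0$ with $\operatorname{trdeg}(K/K_0)=1$. For example, every prime divisor on a normal projective model of $K$ over $\F_p$ gives a place: we obtain $K_0$ by lifting a transcendence basis of the residue field.

Put $h_v(x,y) := \max\{0, -v(x), -v(y)\}$. By the Nullstellensatz for $F_1$ and $F_2$, the function $h_v \circ f - d h_v$ is bounded. Hence the \textit{escape rate} $G_v := \lim d^{-n} h_v(\alpha_n)$ exists, and
\begin{equation} \label{eq2a}
h_v(\alpha_n) = G_v d^n + O(1).
\end{equation}

\begin{lem} \label{lem2a}
There is a place $v$ with $G_v>0$. In cases (1) and (2) of Theorem \ref{mainthm}, it can be chosen so that $G_v \in \Q$.
\end{lem}

\begin{proof}
Take a normal projective model of $K$ over $\F_p$. The coordinates of the $\alpha_n$ have poles only along a fixed finite set of prime divisors. Suppose that $G_v=0$ for all of these. By \eqref{eq2a}, the coordinates then lie in a single Riemann--Roch space. This is a finite set, which is a contradiction.

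If $v$ is trivial on a field containing the coefficients of $F$, the Nullstellensatz over that field gives $h_v \circ F = d h_v$. In case (1), it follows that $h_v(\alpha_{n+1}) = d h_v(\alpha_n)$ as soon as $h_v(\alpha_n)$ is large. Thus $G_v \in \Q$.

In case (2), let $t$ be the transcendental coordinate. Choose $K_0$ containing the coefficients of $f$ such that $K$ is finite over $K_0(t)$ and $t$ is transcendental over $K_0$. Take $v$ trivial on $K_0$ with $v(t)<0$. Then $h_v(\alpha_n) = d^n h_v(\alpha)$ for all $n$, so $G_v$ is a positive integer.
\end{proof}

We fix such a place $v$, extend it to $k$, and write $G := G_v$.

For an irreducible curve $C \subset \A^2$, let $\widetilde{C}$ be its smooth projective model over $k$. A \textit{branch at infinity} of $C$ is a point of $\widetilde{C}$ lying over $H$. Suppose that $C$ contains infinitely many $\alpha_n$. All but finitely many of them are smooth points of $C$, and we view them as points of $\widetilde{C}$. Since $h_v(\alpha_n) \to \infty$, continuity of roots shows that they split into finitely many sequences, each converging $v$-adically to a branch at infinity. The same applies to their lifts to any finite cover of $\widetilde{C}$.

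\begin{thm} \label{thm2b}
(Grauert--Samuel; \cite{Sam66}) Let $L$ be the function field of a curve over an algebraically closed field $\kappa$. Let $Y$ be a smooth projective geometrically connected curve over $L$ of genus at least $2$. If $Y(L)$ is infinite, then over a finite extension of $L$ the curve $Y$ is isomorphic to the base change of a curve over $\kappa$.
\end{thm}

\begin{lem} \label{lem2c}
Let $C$ be an irreducible curve with at least three branches at infinity. There is a finite set $\Gamma \subset \Q_{>0}$ such that every $n \in R(f,\alpha,C)$ satisfies
\begin{equation} \label{eq2b}
G d^n = c p^j + O(1)
\end{equation}
for some $c \in \Gamma$ and $j \in \N_0$. The implied constant is independent of $n$.
\end{lem}

\begin{proof}
We may assume that $R(f,\alpha,C)$ is infinite, and we may discard finitely many of its elements. Let $\beta_1, \beta_2, \beta_3$ be distinct branches at infinity and let $\ell \ge 5$ be a prime different from $p$. The Jacobian of $\widetilde{C}$ is $\ell$-divisible, so there are a function $\varphi$ and a divisor $D$ with
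$$
\operatorname{div}(\varphi) = \beta_1+\beta_2-2\beta_3+\ell D.
$$
Let $Y \to \widetilde{C}$ be the cyclic cover given by $\varphi^{1/\ell}$. It is totally ramified over the $\beta_i$ and \'etale elsewhere. Hence $2g(Y)-2 \ge -2\ell+3(\ell-1)>0$.

Let $K_0$ be as in the definition of the place $v$, and let $\kappa$ be its algebraic closure in $k$. Choose a finite extension $L$ of $K\kappa$ over which the smooth curves $\widetilde{C}$ and $Y$, the function $\varphi$, the maps to $\PP^2$ and all points over $H$ are defined. Write $L = \kappa(B)$ with $B$ a smooth projective curve.

We first lift the $\alpha_n$ to $Y$, by the argument of Chevalley and Weil. Let $U \subset \widetilde{C}$ be the normalization of $C$. It is finite over $C$, and the coordinates of the $\alpha_n$ lie in a finitely generated ring. So there is a finite set $\Sigma \subset B$ such that the $\alpha_n \in C$ are integral points of a model of $U$ over $B \setminus \Sigma$. After enlarging $\Sigma$, the cover of $U$ extends to a finite \'etale cover of this model. Then each field $L(\varphi(\alpha_n)^{1/\ell})$ is unramified outside $\Sigma$. There are only finitely many such fields, by Kummer theory and the finiteness of $\operatorname{Pic}(B)[\ell]$. Enlarging $L$, we may assume that every $\alpha_n \in C$ lifts to a point $y_n \in Y(L)$.

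By Theorem \ref{thm2b}, after enlarging $L$ again we have $Y = Y_0 \times_\kappa L$. Points of $Y(L)$ are now morphisms $B \to Y_0$. Let $b \in B$ be the point such that $\ord_b = e v$ on $L$ for some $e \in \Q_{>0}$. It is enough to consider those $n$ for which $y_n$ belongs to a sequence converging to a given point $\beta \in Y(L)$ over $H$.

Let $s \in \kappa(Y_0)$ be a local parameter at $\beta(b)$. Then $s - s(\beta)$ is a local parameter of $Y$ at $\beta$. If $m \ge 1$ is the larger of the orders of the poles of $x$ and $y$ at $\beta$, we get
\begin{equation} \label{eq2c}
e\, h_v(\alpha_n) = m \ord_b(s \circ y_n - s \circ \beta) + O(1).
\end{equation}
The nonzero function $s \circ y_n - s \circ \beta$ has degree at most $\deg(s)(\deg y_n + \deg \beta)$, and its order at $b$ tends to infinity. Therefore $\deg y_n \to \infty$.

By the Riemann--Hurwitz formula, the separable degree of $y_n$ is at most $g(B)-1$. So its inseparable degree $p^{j_n}$ tends to infinity. Now $s \circ y_n$ is a $p^{j_n}$-th power in $L$. Hence the limit $s \circ \beta$ is a $p^j$-th power in the completion of $L$ at $b$ for every $j$. It is therefore constant, and equal to $0$.

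It follows that the order in \eqref{eq2c} is the ramification index of $y_n$ at $b$. This equals $a_n p^{j_n}$ for an integer $a_n$ with $1 \le a_n \le g(B)-1$. Together with \eqref{eq2a}, this gives \eqref{eq2b} with $c = m a_n/e$.
\end{proof}

We use the following special case of the lower bound for linear forms in logarithms.

\begin{thm} \label{thm2d}
(Baker, Fel'dman; \cite[Theorem 3.1]{Bak75}) Let $\gamma$ be a positive real algebraic number. There is $A = A(\gamma,d,p)>0$ with the following property. If $N \ge 2$ and $a, j$ are integers with $|a|, |j| \le N$, then $|\gamma d^a p^j - 1|$ is either $0$ or at least $N^{-A}$.
\end{thm}

\begin{lem} \label{lem2e}
If an irreducible curve $C$ has at least three branches at infinity, then $R(f,\alpha,C)$ is a finite union of tower sets. It is finite if $G$ is algebraic.
\end{lem}

\begin{proof}
Fix $c \in \Gamma$ and let $T$ be the set of $n \in R(f,\alpha,C)$ satisfying \eqref{eq2b} with this $c$ and some $j = j_n$. For large $n \in T$ we have $j_n = O(n)$ and
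\begin{equation} \label{eq2d}
(G/c)\, d^n p^{-j_n} = 1 + O(d^{-n}).
\end{equation}
So for large $n<n'$ in $T$,
$$
d^{n'-n} p^{j_n - j_{n'}} = 1 + O(d^{-n}).
$$
The left side is not $1$, because $d$ is not a power of $p$. Theorem \ref{thm2d} with $\gamma=1$ gives $d^n = O((n')^A)$. Thus $T$ is a tower set.

If $G$ is algebraic, Theorem \ref{thm2d} with $\gamma = G/c$ shows that the left side of \eqref{eq2d} equals $1$ for all large $n \in T$. This can happen for at most one $n$.
\end{proof}

We call a pair $(C,\beta)$ \textit{admissible} if $C$ is an irreducible curve with at most two branches at infinity, and $\beta$ is a branch at infinity which is the $v$-adic limit of a sequence of points $\alpha_n \in C$.

The map $f$ induces a surjective morphism from $\widetilde{C}$ to the smooth projective model of $f(C)$. Since $f^{-1}(H)=H$, the branches at infinity of $C$ are exactly the preimages of those of $f(C)$. Hence the image $(f(C), f(\beta))$ of an admissible pair is admissible. An \textit{admissible chain} is a sequence $(C_i, \beta_i)_{i \ge 0}$ of admissible pairs with $f(C_{i+1}) = C_i$ and $f(\beta_{i+1}) = \beta_i$.

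\begin{lem} \label{lem2f}
Suppose that $C_0$ is periodic under $f$ for every admissible chain $(C_i,\beta_i)_{i \ge 0}$. Then Theorem \ref{mainthm} holds for $f$ and $\alpha$.
\end{lem}

\begin{proof}
Let $V$ be an irreducible curve. If $f^r(V)=V$ for some $r \ge 1$, then $R(f,\alpha,V)$ is stable under $n \mapsto n+r$. So it is a finite union of arithmetic progressions.

Now suppose that $V$ is not periodic. Let $\mathcal{A}_i$ be the finite set of admissible pairs $(C,\beta)$ with $f^i(C)=V$. These sets form an inverse system, whose limit is empty by assumption. Hence some $\mathcal{A}_i$ is empty. For this $i$, every component of $f^{-i}(V)$ containing infinitely many $\alpha_n$ has at least three branches at infinity. For $n \ge i$, we have $\alpha_n \in V$ if and only if $\alpha_{n-i} \in f^{-i}(V)$. A translate of a tower set is a tower set, so Lemmas \ref{lem2a} and \ref{lem2e} finish the proof.
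\end{proof}

\bigskip
\section{Proof of Theorem \ref{mainthm}} \label{Sec3}

By Lemma \ref{lem2f}, the main theorem follows from the next statement.

\begin{thm} \label{mainthm_red}
If $(C_i,\beta_i)_{i \ge 0}$ is an admissible chain, then $C_0$ is periodic.
\end{thm}

If two of the $C_i$ coincide, then $C_0$ is periodic. So we assume that they are distinct and look for a contradiction. B\'ezout's theorem will bound the contact between the branches $\beta_i$. We then consider the largest fixed valuation below all of them, and show that $f$ must induce a purely inseparable map of degree $d$ on the corresponding divisor.

\begin{lem} \label{lem3a}
Let $X \to \PP^2$ be a composite of point blow-ups, possibly the identity. Let $E \subset X$ be a curve isomorphic to $\PP^1$, let $g : E \to E$ have degree at least $2$, and let $z_i \in E$ satisfy $g(z_{i+1}) = z_i$ for $i \ge 0$. Suppose that there is a finite set $Z \subset E$ such that $\beta_i$ is centred at $z_i$ on $X$ whenever $z_i \notin Z$. Then the sequence $(z_i)$ is periodic.
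\end{lem}

\begin{proof}
Choose $\theta \in k(x,y)$ restricting to an isomorphism $E \to \PP^1$, and a finite extension $K'$ of $K$ containing its coefficients. Add to $Z$ the points of $E$ where $\theta : X \dashrightarrow \PP^1$ is not defined. If $z_i \notin Z$, then $\theta(z_i)$ is the value of $\theta|_{C_i}$ at $\beta_i$.

The curve $C_i$ is defined over $K$, so $\operatorname{Aut}(k/K')$ permutes its branches at infinity. Thus $\theta(z_i)$ has at most two conjugates over $K'$. It is also a $v$-adic limit of points $\theta(\alpha_n) \in \PP^1(K')$, so it is rational over the completion $K'_v$. The valuation ring of $v$ on $K'$ is a local ring of a curve over $K_0$. It is therefore excellent, and $K'_v$ is separable over $K'$. Hence $\theta(z_i)$ has degree at most $2$ over $K'$.

Take the Weil height on $\PP^1(k)$ given by a normal projective model of $K$ over $\F_p$ (see \cite[Chapter 3]{Lan83}). Since $\deg g \ge 2$, the points $\theta(z_i)$ have bounded height. They also have bounded degree, and the constant field is finite. By Northcott's theorem they form a finite set. Some value then occurs infinitely often, so all the $z_i$ lie on one cycle of $g$. As $g$ is bijective on this cycle, the sequence is periodic.
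\end{proof}

Apply Lemma \ref{lem3a} with $E=H$ and $g=f_\infty$. The centres of the $\beta_i$ on $H$ form a sequence of some period $r$. From here on the orbit is used only through Lemma \ref{lem3a}, which also holds for any subsequence of the pairs $(C_i,\beta_i)$. So we may replace $f$ by $f^r$ and the chain by $(C_{ri},\beta_{ri})_{i \ge 0}$. The degree $d$ is still not a power of $p$, and now all $\beta_i$ are centred at a fixed point $P \in H$.

Let $\OO = k[[z,w]]$ be the completed local ring of $\PP^2$ at $P$, with $H = \{w=0\}$. By a \textit{branch} we now mean an irreducible formal curve $\gamma \ne H$ at $P$. We write $\phi_\gamma \in \OO$ for its equation and put $m(\gamma) := (\gamma \cdot H)$.

\begin{lem} \label{lem3b}
There is a constant $M$ such that $(\beta_i \cdot \beta_j) \le M\, m(\beta_i)\, m(\beta_j)$ for all $i \ne j$.
\end{lem}

\begin{proof}
The number of branches at infinity of $C_i$ is nondecreasing in $i$ and at most $2$. So for large $i$, the branch $\beta_{i+1}$ is the only point of $\widetilde{C}_{i+1}$ over $\beta_i$. Its ramification index is then the degree $e_i$ of $\widetilde{C}_{i+1} \to \widetilde{C}_i$. From $f^*H = dH$ we get
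$$
d \deg C_{i+1} = e_i \deg C_i, \qquad d\, m(\beta_{i+1}) = e_i\, m(\beta_i).
$$
Hence $\deg C_i / m(\beta_i)$ is eventually constant. The lemma follows from B\'ezout's inequality $(\beta_i \cdot \beta_j) \le \deg C_i \deg C_j$.
\end{proof}

Let $\VV$ be the set of semivaluations $\nu : \OO \to [0,\infty]$ which are trivial on $k$ and satisfy $\nu(w)=1$, ordered pointwise. This is the valuative tree relative to $H$. We recall its basic properties from \cite[Section 3.9, Chapter 6 and Appendix B]{FJ04}. They do not depend on the characteristic; see \cite[Sections 7 and 9]{Jon15}.

\begin{enumerate}
\item[(T1)] $\VV$ is a tree with root $\ord_w$, and any two elements have an infimum $\nu \wedge \nu'$. There is an increasing function $a : \VV \to [0,\infty]$, the relative skewness, which maps each segment $[\ord_w, \nu]$ bijectively onto $[0,a(\nu)]$. We call $a(\nu)$ the \textit{depth} of $\nu$ and put $\langle \nu, \nu' \rangle := a(\nu \wedge \nu')$.

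\item[(T2)] A branch $\gamma$ defines a maximal element $\nu_\gamma(\psi) := (\gamma \cdot \psi)/m(\gamma)$ of infinite depth, and $\nu(\phi_\gamma) = m(\gamma) \langle \nu, \nu_\gamma \rangle$ for all $\nu \in \VV$. Every nonmaximal element lies below some $\nu_\gamma$ and extends to a valuation of $\Frac \OO$.

\item[(T3)] An \textit{upward direction} at $u \in \VV$ is a class of elements $\nu>u$ under the relation $\nu \wedge \nu' > u$. If $u$ has more than one upward direction, then $u$ is not the root, and it is proportional to $\ord_E$ for an exceptional curve $E \cong \PP^1$ of a composite of point blow-ups over $P$. The points of $E$ then correspond to the upward directions together with the downward direction, which we denote by $\infty$. For all but finitely many $q \in E$, the direction $q$ consists of the elements centred at $q$.

\item[(T4)] Let $u$ and $E$ be as in (T3), and let $\psi \in \Frac \OO$ satisfy $u(\psi)=0$. Then $\psi|_E$ has a zero (resp.\ a pole) at $q$ if and only if $\nu(\psi)>0$ (resp.\ $\nu(\psi)<0$) for all $\nu \ne u$ close to $u$ on a segment in the direction $q$.
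\end{enumerate}

Since $w \circ f$ is $w^d$ times a unit, the formula $(f_\bullet \nu)(\psi) := d^{-1} \nu(\psi \circ f)$ defines an order-preserving map of $\VV$. It fixes the root and sends $\nu_\gamma$ to $\nu_{f(\gamma)}$. The next lemma applies equally to the iterates of $f$.

\begin{lem} \label{lem3c}
Let $\gamma$ be a branch and let $\gamma_1, \ldots, \gamma_s$ be the branches of $f^*\gamma$ at $P$. There are weights $\rho_l>0$ with $\sum_l \rho_l = \operatorname{mult}_P(f_\infty)/d \le 1$ such that
\begin{equation} \label{eq3a}
\langle f_\bullet \nu, \nu_\gamma \rangle = \sum_{l=1}^{s} \rho_l \langle \nu, \nu_{\gamma_l} \rangle \qquad \text{for all } \nu \in \VV.
\end{equation}
Moreover, $f_\bullet$ maps each segment $[\ord_w, \nu_{\gamma_l}]$ bijectively onto $[\ord_w, \nu_\gamma]$. In terms of depth, this bijection is increasing, continuous and concave.
\end{lem}

\begin{proof}
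Write $f^*\gamma = \sum_l n_l \gamma_l$ and put $\rho_l := n_l m(\gamma_l)/(d\, m(\gamma))$. Evaluating $\nu(\phi_\gamma \circ f)$ by (T2) gives \eqref{eq3a}. Restricting $\phi_\gamma \circ f$ to $H$ gives $\sum_l n_l m(\gamma_l) = m(\gamma) \operatorname{mult}_P(f_\infty)$.

If $\nu \le \nu_{\gamma_l}$ has depth $t$, then $f_\bullet \nu \le \nu_\gamma$. By \eqref{eq3a}, its depth is $\sum_{j} \rho_j \min\{ t, \langle \nu_{\gamma_l}, \nu_{\gamma_j} \rangle \}$. This function of $t$ is continuous and concave. It is strictly increasing and unbounded because of the term $j=l$.
\end{proof}

Put $\nu_i := \nu_{\beta_i}$, so that $f_\bullet \nu_{i+1} = \nu_i$. By (T2) and Lemma \ref{lem3b},
\begin{equation} \label{eq3b}
\langle \nu_i, \nu_j \rangle \le M \qquad \text{for } i \ne j.
\end{equation}
The elements lying below every $\nu_i$ thus form a segment of finite length starting at the root. By Lemma \ref{lem3c}, the fixed points of $f_\bullet$ form a closed subset of this segment. Let $u$ be the largest of these fixed points, and put $t_0 := a(u)$. Let $z_i$ be the upward direction at $u$ containing $\nu_i$.

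Let $r \ge 1$ and $i \ge 0$, and let $\gamma_l$ and $\rho_l$ be the branches and weights of $(f^r)^*\beta_i$. Taking $\nu = u$ in \eqref{eq3a} gives $t_0 = \sum_l \rho_l \langle u, \nu_{\gamma_l} \rangle$, where each $\langle u, \nu_{\gamma_l} \rangle$ is at most $t_0$. Hence
\begin{equation} \label{eq3c}
\nu_{\gamma_l} > u \text{ for all } l, \qquad \text{and} \qquad \sum_l \rho_l = 1 \text{ if } t_0>0.
\end{equation}

\begin{lem} \label{lem3d}
Suppose that the $z_i$ are not all equal. Let $E$ be the curve attached to $u$ by (T3), and let $g : E \to E$ be the map induced by $f$ on the residue field of $u$.
\begin{enumerate}
\item The degree of $g$ is $d$.
\item We have $g^{-1}(\infty) = \{\infty\}$. For $r \ge 1$, the set $g^{-r}(z_i)$ consists of the directions containing a branch of $(f^r)^*\beta_i$.
\item The sequence $(z_i)$ is periodic.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}
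\item Since $u$ is not the root, $t_0>0$. By \eqref{eq3c}, $\operatorname{mult}_P(f_\infty)=d$, so $f^{-1}(P) = \{P\}$. Every extension of $u$ along $f^* : k(x,y) \to k(x,y)$ is therefore a divisorial valuation centred at $P$. After normalization it is a nonmaximal element $u' \in \VV$ with $f_\bullet u' = u$.

By \eqref{eq3a} for $\gamma = \beta_0$, we have $t_0 = \sum_l \rho_l \langle u', \nu_{\gamma_l} \rangle$. If $u' \not\ge u$, then \eqref{eq3c} would give $\langle u', \nu_{\gamma_l} \rangle < t_0$ for all $l$. So $u' \ge u$. Since $u'$ lies below a branch, the injectivity in Lemma \ref{lem3c} gives $u'=u$.

Thus $u$ has a unique extension. Its ramification index is $d$, because $u(\psi \circ f) = d\, u(\psi)$. The valuation ring of $u$ is a local ring of an algebraic surface, so its integral closure in the extension is finite over it and the fundamental equality holds. The field extension has degree $d^2$, so $d^2 = d \deg g$.

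\item The number $u(\phi_{\beta_i}) = m(\beta_i) t_0$ is a positive rational number $b/c$, with $b$ and $c$ positive integers. Put $\psi := \phi_{\beta_i}^c / w^b$. Then
$$
\nu(\psi) = c\, m(\beta_i) \big( \langle \nu, \nu_i \rangle - t_0 \big).
$$
By (T4), the only zero of $\psi|_E$ is $z_i$ and its only pole is $\infty$. By \eqref{eq3a} and \eqref{eq3c},
$$
\nu(\psi \circ f^r) = d^r c\, m(\beta_i) \sum_l \rho_l \big( \langle \nu, \nu_{\gamma_l} \rangle - t_0 \big),
$$
where the $\gamma_l$ are the branches of $(f^r)^*\beta_i$. So the zeros of $(\psi \circ f^r)|_E$ are the directions of the $\gamma_l$, and its only pole is $\infty$. The assertion follows, since $(\psi \circ f^r)|_E = \psi|_E \circ g^r$.

\item By (2), $g(z_{i+1}) = z_i$. By (1) and (T3), Lemma \ref{lem3a} applies. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm_red}]
The sequence $(z_i)$ is periodic, either because it is constant or by Lemma \ref{lem3d}(3). Let $r$ be its least period and put $\Phi := f_\bullet^r$. Let $\gamma_l$ and $\rho_l$ be the branches and weights of $(f^r)^*\beta_0$. Let $I$ be the set of $l$ such that $\nu_{\gamma_l}$ lies in the direction $z_0$, and put $\sigma := \sum_{l \in I} \rho_l$. Since $\beta_r$ is such a branch, $0<\sigma \le 1$.

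Choose $\varepsilon>0$ such that $\langle \nu_{\gamma_l}, \nu_0 \rangle \ge t_0+\varepsilon$ for all $l \in I$. Let $u^+$ be the element of $[u,\nu_0]$ of depth $t_0+\varepsilon$.

Suppose that $\nu$ lies in the direction $z_0$ and that $\langle \nu, \nu_0 \rangle = t_0+s$ with $s<\varepsilon$. Then $\langle \nu, \nu_{\gamma_l} \rangle$ equals $t_0+s$ for $l \in I$ and $t_0$ for $l \notin I$. By \eqref{eq3a} and \eqref{eq3c},
$$
\langle \Phi \nu, \nu_0 \rangle = t_0 + \sigma s < t_0+\varepsilon.
$$
Thus $\nu_{r(i+1)} \not\ge u^+$ implies $\nu_{ri} \not\ge u^+$. Since $\nu_0 \ge u^+$, we obtain
\begin{equation} \label{eq3d}
\nu_{ri} \ge u^+ \qquad \text{for all } i \ge 0.
\end{equation}
The same computation shows that, for $0 \le s \le \varepsilon$, the map $\Phi$ sends the element of $[u,u^+]$ of depth $t_0+s$ to the one of depth $t_0+\sigma s$. There are three cases.

\begin{enumerate}
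\item $\sigma<1$: The map $\Phi : [u,\nu_{r(i+1)}] \to [u,\nu_{ri}]$ is a concave bijection in terms of depth, and by \eqref{eq3d} its initial slope is $\sigma$. So it multiplies $a - t_0$ by a factor of at most $\sigma$.

Choose $j$ with $\varepsilon \sigma^{-j}>M$. For each $i \ge j$ there is $\mu_i \in [u,\nu_{ri}]$ with $\Phi^j \mu_i = u^+$, and $a(\mu_i) \ge t_0 + \varepsilon \sigma^{-j} > M$. The valuation $u^+$ has finitely many preimages under $\Phi^j$, because $f^{rj}$ induces a finite extension of $\Frac \OO$. Hence $\mu_i = \mu_{i'}$ for some $i \ne i'$. Then $\langle \nu_{ri}, \nu_{ri'} \rangle > M$, which contradicts \eqref{eq3b}.

\item $\sigma=1$ and $r=1$: The element $u^+$ is fixed by $f_\bullet$, and it lies below every $\nu_i$ by \eqref{eq3d}. This contradicts the choice of $u$.

\item $\sigma=1$ and $r \ge 2$: All the $\gamma_l$ lie in the direction $z_0$. By Lemma \ref{lem3d}(2), $g^{-r}(z_0) = \{z_0\}$. So each of the three distinct points $z_0$, $z_1$ and $\infty$ has a single preimage under $g$.

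If $\delta$ is the separable degree of $g$, the Riemann--Hurwitz formula gives $3(\delta-1) \le 2\delta-2$, so $\delta=1$. Thus $g$ is purely inseparable. Its degree is $d$ by Lemma \ref{lem3d}(1), so $d$ is a power of $p$. This is a contradiction. \qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bak75}
A. Baker, Transcendental number theory, Cambridge University Press, Cambridge, 1975.

\bibitem{BGT10}
J. P. Bell, D. Ghioca and T. J. Tucker, The dynamical Mordell--Lang problem for \'etale maps, Amer. J. Math. 132 (2010), 1655--1675.

\bibitem{BGT15}
J. P. Bell, D. Ghioca and T. J. Tucker, The dynamical Mordell--Lang problem for Noetherian spaces, Funct. Approx. Comment. Math. 53 (2015), 313--328.

\bibitem{BGKT10}
R. L. Benedetto, D. Ghioca, P. Kurlberg and T. J. Tucker, A gap principle for dynamics, Compos. Math. 146 (2010), 1056--1072.

\bibitem{CGSZ21}
P. Corvaja, D. Ghioca, T. Scanlon and U. Zannier, The dynamical Mordell--Lang conjecture for endomorphisms of semiabelian varieties defined over fields of positive characteristic, J. Inst. Math. Jussieu 20 (2021), 669--698.

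\bibitem{FJ04}
C. Favre and M. Jonsson, The valuative tree, Lecture Notes in Mathematics 1853, Springer, Berlin, 2004.

\bibitem{FJ07}
C. Favre and M. Jonsson, Eigenvaluations, Ann. Sci. \'Ecole Norm. Sup. (4) 40 (2007), 309--349.

\bibitem{GY}
G. Gao and S. Yang, Cohomological Lyapunov multipliers and the dynamical Mordell--Lang problem in positive characteristic, arXiv:2612.44967.

\bibitem{Ghi19}
D. Ghioca, The dynamical Mordell--Lang conjecture in positive characteristic, Trans. Amer. Math. Soc. 371 (2019), 1151--1167.

\bibitem{GT09}
D. Ghioca and T. J. Tucker, Periodic points, linearizing maps, and the dynamical Mordell--Lang problem, J. Number Theory 129 (2009), 1392--1403.

\bibitem{Jon15}
M. Jonsson, Dynamics on Berkovich spaces in low dimensions, in: Berkovich spaces and applications, Lecture Notes in Mathematics 2119, Springer, Cham, 2015, 205--366.

\bibitem{Lan83}
S. Lang, Fundamentals of Diophantine geometry, Springer, New York, 1983.

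\bibitem{Sam66}
P. Samuel, Compl\'ements \`a un article de Hans Grauert sur la conjecture de Mordell, Publ. Math. Inst. Hautes \'Etudes Sci. 29 (1966), 55--62.

\bibitem{Xie17}
J. Xie, The dynamical Mordell--Lang conjecture for polynomial endomorphisms of the affine plane, Ast\'erisque 394 (2017).

\bibitem{Xie23}
J. Xie, Around the dynamical Mordell--Lang conjecture, arXiv:2307.05885.

\bibitem{XY}
J. Xie and S. Yang, Height arguments toward the dynamical Mordell--Lang problem in arbitrary characteristic, preprint, 2025.

\bibitem{YZa}
S. Yang and A. Zheng, Local height arguments toward the dynamical Mordell--Lang conjecture, arXiv:2605.11676.

\bibitem{YZb}
S. Yang and A. Zheng, On the DML(1) property for regular endomorphisms of affine spaces: the $\mathbb{G}_m$-case, arXiv:2609.29107.

\bibitem{YZc}
S. Yang and A. Zheng, On the DML(1) property for regular endomorphisms of affine spaces: multiplicities of points at infinity, arXiv:2610.05850.

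\end{thebibliography}
\end{document}
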